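\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\D}{\mathcal D}
\title{The exponents for which Tur\'an graphs maximize\\ the Ky Fan $p$-$k$ norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $S_{p,k}(G)$ be the $\ell_p$-norm of the $k$ largest singular values of a graph $G$. For each $k\ge4$, Lin found one exponent $\vartheta_k$ at which the Tur\'an graph $T_k(n)$ uniquely maximizes $S_{p,k}$ at all large orders, and asked for the set $\mathcal I_k$ of all such exponents. We prove that $\mathcal I_k$ is an interval containing a relative neighborhood of $\vartheta_k$ in $[1,2)$, and that its largest element is
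\[
 \beta_k=3-\frac{\log(2k-1)}{\log(k-1)}.
\]
In particular, $\mathcal I_4=[1,\log_3(27/7)]$. As $k\to\infty$, the left endpoint is
\[
 \vartheta_k-\frac{\sqrt5-1+o(1)}{4k\log k}.
\]
On the whole interval we obtain the best linear bound for $S_{p,k}$ in terms of the order. It is strictly smaller than the second-moment bound except at $\vartheta_k$. The proofs use a third-moment inequality and a degree inequality for binary matrices close to a partial isometry.
\end{abstract}
\noindent\textbf{MSC} 05C50, 05C35, 15A18, 15A60.\\
\textbf{Keywords:} Ky Fan $p$-$k$ norm; Tur\'an graph; Singular value; Extremal graph; Partial isometry.

\section{Introduction}
Let $G$ be a simple graph of order $n$, and let $\sigma_1(G)\ge\cdots\ge\sigma_n(G)$ be the singular values of its adjacency matrix. For $p\ge1$ and $k\le n$, its Ky Fan $p$-$k$ norm is
\[
 S_{p,k}(G)=\left(\sum_{i=1}^k\sigma_i(G)^p\right)^{1/p}.
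\]

Nikiforov~\cite{Nik2011} posed the problem of maximizing $S_{1,k}$ at a given order and proved that $S_{1,k}(G)\le(1+\sqrt k)n/2$. This is a second-moment bound, as are the energy bound of Koolen and Moulton~\cite{KM} and its Schatten analogues~\cite{Nik2016}. When such a bound is not asymptotically attained, other methods are needed. Examples are the maximum spread, treated by Breen, Riasanovsky, Tait and Urschel~\cite{BRTU}, and the maximum sum of the two largest eigenvalues~\cite{KLMPT,HW}.

For $1\le p<2$, Lin~\cite{Lin} obtained the second-moment bound $S_{p,k}(G)\le nC_{p,k}$, where
\[
 C_{p,k}^{\,p}=\max_{0\le x\le1}\bigl\{x^p+(k-1)^{1-p/2}[x(1-x)]^{p/2}\bigr\}.
\]
The balanced complete $k$-partite graph $T_k(n)$ has norm $(c_T(p)+o(1))n$, where
\[
 c_T(p)=\frac1k\bigl((k-1)^p+k-1\bigr)^{1/p}.
\]
For $k\ge4$, the two coefficients agree only at
\[
 \vartheta_k=\frac{\log((k-1)(k-2)/2)}{\log(k-1)}.
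\]
At this exponent, \cite[Theorem~1.1]{Lin} characterizes equality and shows that $T_k(n)$ is the unique maximizer for large $n$. Let $\mathcal I_k$ be the set of $p\in[1,2)$ with the latter property. Problem~7.2 of~\cite{Lin} asks for $\mathcal I_k$, whether it contains a relative interval about $\vartheta_k$, and where the component of $\vartheta_k$ ends. The only member found there is $\vartheta_k$, and the only exponents excluded are those with $c_T(p)<1$.

Put
\[
 \beta_k=3-\frac{\log(2k-1)}{\log(k-1)}.
\]

\begin{theorem}\label{main:interval}
For every $k\ge4$ there is a number $\alpha_k$, with $\alpha_4=1$ and $1<\alpha_k<\vartheta_k$ for $k\ge5$, such that the following hold for $1\le p<2$.
\begin{enumerate}
\item[(i)] The inequality
\begin{equation}\label{eq:main}
 S_{p,k}(G)\le nc_T(p)
\end{equation}
holds for all graphs $G$ of all orders $n\ge k$ if and only if $\alpha_k\le p\le\beta_k$.
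\item[(ii)] Suppose that $\alpha_k<p\le\beta_k$ or $(p,k)=(1,4)$. Then equality in~\eqref{eq:main} occurs exactly for $G\cong T_k(n)$ with $k\mid n$. For all sufficiently large $n$, the graph $T_k(n)$ is the only maximizer of $S_{p,k}$ of order $n$.
\end{enumerate}
Consequently $(\alpha_k,\beta_k]\subseteq\mathcal I_k\subseteq[\alpha_k,\beta_k]$, and $\mathcal I_4=[1,\log_3(27/7)]$.
\end{theorem}

\begin{theorem}\label{main:left}
As $k\to\infty$,
\[
 \alpha_k=\vartheta_k-\frac{\sqrt5-1+o(1)}{4k\log k},\qquad
 \beta_k=\vartheta_k+\frac{1+o(1)}{2k\log k}.
\]
\end{theorem}

Thus the bound in Lin's theorem is extended to its exact range of exponents. The uniqueness of the maximizer is extended to its exact range apart from the point $\alpha_k$, which we leave undecided for $k\ge5$. For $p\ne\vartheta_k$ in this range, the best coefficient $c_T(p)$ is strictly less than $C_{p,k}$, so it cannot be obtained from the second moment alone.

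The two endpoints have different causes. Adding a dominating vertex to a large Tur\'an graph violates~\eqref{eq:main} for $p>\beta_k$, and we show that no graph does so earlier. Adding a vertex that misses two parts violates it below $\vartheta_k-(1+o(1))/(2k\log k)$. Theorem~\ref{main:left} shows that this second local threshold is not the left endpoint for large $k$: graphs at quadratic edit distance from $T_k(n)$ overtake it first.

Section~\ref{sec:deficit} gives an identity for the norm deficit and the local obstructions. Section~\ref{sec:right} treats exponents above $\vartheta_k$. Section~\ref{sec:binary} proves an inequality for binary kernels, which Section~\ref{sec:left} applies below $\vartheta_k$. Section~\ref{sec:exact} identifies the extremal graphs and completes both proofs. Section~\ref{sec:questions} lists what remains open.

\section{Norm deficits and necessary conditions}\label{sec:deficit}
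Throughout, $k\ge4$, $1\le p<2$, and
\[
 \kappa=k-1,\qquad \varepsilon=2-p,\qquad \eta=\kappa^{p-2},\qquad
 \Lambda=\Lambda(p)=k-2-2\kappa\eta .
\]
The function $\Lambda$ is decreasing, $\Lambda(\vartheta_k)=0$, $\Lambda(\beta_k)=-k/(2k-1)$, and
\begin{equation}\label{eq:pLambda}
 p=\vartheta_k+\frac{\log(1-\Lambda/(k-2))}{\log\kappa}.
\end{equation}
Call $p$ \emph{admissible} if
\[
 \frac{k-3}{2k-3}\le\eta\le\frac{k-1}{2k-1},\qquad\text{equivalently}\qquad
 -\frac k{2k-1}\le\Lambda\le\frac k{2k-3}.
\]
In that case $\eta<1/2$ and $\varepsilon>\log2/\log\kappa$. Let $\mathcal P_k$ be the set of $p\in[1,2)$ for which~\eqref{eq:main} holds for all graphs.

A \emph{kernel} is a real symmetric function $A$ on $V\times V$, where $V$ is a finite set with positive weights. Integrals, inner products and the measure $|S|$ of a set refer to these weights. A kernel acts by $(Af)(x)=\int A(x,y)f(y)\,dy$. We write $A_x=A(x,\cdot)$, $\tr A=\int A(x,x)\,dx$ and $\|A\|_F^2=\iint A(x,y)^2$, and $\|A\|$ is the operator norm. A graph of order $n$ is viewed as a kernel by giving each vertex weight $1/t$, where $t=n/k$. Then $|V|=k$, and the eigenvalues are those of the adjacency matrix divided by $t$.

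Let $A$ be a $(0,1)$ kernel with $|V|=k$. List its eigenvalues by decreasing modulus as $\rho=\lambda_1,\lambda_2,\ldots$, where $\rho$ is the Perron value. Let $\varphi_i$ be orthonormal eigenfunctions. Put $s_i=|\lambda_i|$ and $w_i=\langle\one,\varphi_i\rangle^2/k$, so that $\sum w_i=1$. Define $B(x,y)=1-A(x,y)$, $d=B\one$, and
\begin{gather*}
 u=\kappa-\rho,\qquad \Gamma=k\rho-\iint A=k\sum_iw_i(\rho-\lambda_i)\ge0,\\
 R=\sum_{i>k}s_i^2,\qquad Y=\sum_{i=2}^k(s_i-1)^2,\qquad Q=\Gamma+R+Y+u^2 .
\end{gather*}
For a graph, $t^2Q$ is the quantity used in \cite[Proposition~3.3]{Lin}. From $\sum s_i^2=\iint A$ and $d-1-u=\rho\one-A\one$ we obtain
\begin{gather}
 \sum_{i=2}^ks_i^2=\kappa+(k-2)u-u^2-\Gamma-R,\qquad \int d=k+ku+\Gamma,\label{eq:moments}\\
 (\rho-s_2)\Gamma\le\int(d-1-u)^2\le(\rho+s_2)\Gamma.\label{eq:variance}
\end{gather}
Inequality~\eqref{eq:main} says that the following deficit is nonnegative:
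\[
 \D_p=\frac2p\Bigl(\kappa^p+\kappa-\sum_{i=1}^ks_i^p\Bigr).
\]

\begin{lemma}\label{lem:identity}
We have
\begin{equation}\label{eq:identity}
 \D_p=-\Lambda u+\Gamma+R+\sum_{i=2}^k\Phi_p(s_i)+\Psi_p(\rho),
\end{equation}
where
\[
 \Phi_p(s)=2\int_1^s(x-x^{p-1})\,dx,\qquad
 \Psi_p(\rho)=u^2-2(p-1)\int_\rho^\kappa(x-\rho)x^{p-2}\,dx .
\]
For admissible $p$, we have $\Phi_p(s)\ge(\varepsilon/p)(s-1)^2$ and $\Psi_p(\rho)\ge u^2/2$. If also $u\le0$, then $\Psi_p(\rho)\ge(1+\varepsilon)u^2/2$. In particular,
\begin{equation}\label{eq:basic}
 \D_p+\Lambda u\ge\max\{\Gamma,\varepsilon Q/2\}.
\end{equation}
\end{lemma}
\begin{proof}
Taylor's formula gives $(2/p)(\kappa^p-\rho^p)=2\kappa\eta u-u^2+\Psi_p(\rho)$. Also $(2/p)(1-s^p)=\Phi_p(s)-(s^2-1)$. Now~\eqref{eq:moments} gives~\eqref{eq:identity}. The bound on $\Phi_p$ is the weighted mean inequality $s^p\le\varepsilon s+(p-1)s^2$.

If $u\le0$, the integral in $\Psi_p$ is at most $\eta u^2/2$, and $(p-1)\eta\le(1-\varepsilon)/2$. If $u>0$, write $x=\rho+uy\ge\kappa y$ with $0\le y\le1$. This gives
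\begin{equation}\label{eq:integral}
 \int_\rho^\kappa(x-\rho)x^{p-2}\,dx\le\frac{\eta u^2}p,
\end{equation}
and $2(p-1)\eta/p\le1/2$.
\end{proof}

The next estimate follows a step in the proof of \cite[Proposition~3.3]{Lin}. We allow both signs and need a constant independent of $k$.

\begin{lemma}\label{lem:isometry}
If $Q\le1/16$, then $U=\varphi_1\otimes\varphi_1-\sum_{i=2}^k\sgn(\lambda_i)\varphi_i\otimes\varphi_i$ satisfies $\|B-U\|_F\le3\sqrt Q$.
\end{lemma}
\begin{proof}
Here $\rho-s_2\ge k-5/2\ge k/4$, so $\Gamma\ge k^2(1-w_1)/4$. Hence
\[
 \|\one\otimes\one-k\varphi_1\otimes\varphi_1\|_F^2=2k^2(1-w_1)\le8\Gamma .
\]
Moreover, $\|k\varphi_1\otimes\varphi_1-A-U\|_F^2=u^2+Y+R$. Apply the triangle inequality and Cauchy's inequality.
\end{proof}

\subsection{Adding one vertex}
For $y\in[0,1]^k$, put
\[
 q(y)=\sum_iy_i^2-\frac{1-\eta}k\Bigl(\sum_iy_i\Bigr)^2 .
\]
This function is strictly convex. Let $q_j$ be its value at a $(0,1)$ vector with $j$ zeros. The sequence $(q_j)$ is strictly concave, and
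\begin{equation}\label{eq:q}
\begin{gathered}
 q_1=\frac{\kappa^p+\kappa}k,\qquad
 q_1-q_0=\frac{k-1-(2k-1)\eta}k,\\
 q_1-q_2=\frac{(2k-3)\eta-(k-3)}k .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:vertex}
Fix $p$ and $k$. Let $G'$ have order $n-1\to\infty$ and differ in $o(n^2)$ edges from a complete $k$-partite graph with parts $V_i$ of size $(1+o(1))t$. Form $G$ by adding a vertex joined to a proportion $y_i$ of each $V_i$. Then, uniformly in its neighborhood,
\[
 S_{p,k}(G)^p-S_{p,k}(G')^p=pt^{p-1}\bigl(q(y)+o(1)\bigr).
\]
\end{lemma}
\begin{proof}
We use the argument principle, as in \cite[Lemma~5.4]{Lin}. Let $A'$ be the ordinary adjacency matrix of $G'$, and let $a$ be the indicator vector of the new neighborhood. Both graphs have one eigenvalue $\kappa t+o(n)$ and $\kappa$ eigenvalues $-t+o(n)$, and the others are $o(n)$. The quotient of their characteristic polynomials is $z(1-h(z))$, where $h(z)=a^T(zI-A')^{-1}a/z$.

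On the circles of radius $t/2$ about $\kappa t$ and $-t$ we have $h=O(1/n)$. Let $F(z)$ be $z^p$ on the first disc and $(-z)^p$ on the second. The required difference equals
\[
 -\frac1{2\pi\mathrm i}\oint F'\log(1-h)\,dz
 =\frac1{2\pi\mathrm i}\oint F'h\,dz+O(n^{p-2})
 =p\sum|\lambda|^{p-2}(a^Tx_\lambda)^2+O(n^{p-2}).
\]
The sum is over the $k$ enclosed eigenvalues of $A'$, with orthonormal eigenvectors $x_\lambda$. The two spectral projections differ by $o(1)$ in norm from those of the multipartite graph. Hence the squared projections of $a$ are $t(\sum y_i)^2/k+o(t)$ and $t\sum y_i^2-t(\sum y_i)^2/k+o(t)$, which proves the formula.
\end{proof}

\begin{corollary}\label{cor:necessary}
We have $\mathcal I_k\subseteq\mathcal P_k$, and every $p\in\mathcal P_k$ is admissible.
\end{corollary}
\begin{proof}
Replacing all vertices by independent sets of a common size preserves $S_{p,k}(G)/n$, as in~\cite{Nik2011}. A graph violating~\eqref{eq:main} therefore gives arbitrarily large graphs with greater norm than the Tur\'an graph. This proves the inclusion.

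Apply Lemma~\ref{lem:vertex} with $G'=T_k(n-1)$ and $k\mid n-1$. Inequality~\eqref{eq:main} forces $q(y)\le(\kappa^p+\kappa)/k=q_1$ for every $(0,1)$ vector $y$. Now use~\eqref{eq:q}.
\end{proof}

\subsection{Monotonicity in the exponent}
\begin{lemma}\label{lem:monotone}
Let $k\ge5$, $p'\in\mathcal P_k$ and $p'<p<\vartheta_k$. There is $c>0$ such that $\D_p\ge cQ$ for every graph.
\end{lemma}
\begin{proof}
All exponents in $[p',p]$ are admissible and have $\Lambda>0$. By~\eqref{eq:basic} we may assume $u>0$. We compare derivatives with respect to the exponent on $[p',p]$. First,
\[
 -\partial_p\log\Lambda=\frac{k-2-\Lambda}{\Lambda}\log\kappa
 \ge\Bigl(2k-8+\frac6k\Bigr)\log\kappa\ge\frac{16}5\log\kappa .
\]

Next, $-\partial_p\Phi_p(s)=2\int_1^sx^{p-1}\log x\,dx$. For $s\ge1$ this is at most $\Phi_p(s)/\varepsilon$, because $\varepsilon\log x\le x^\varepsilon-1$. On $(0,1)$ the ratio $\log(1/x)/(1-x^\varepsilon)$ of the two integrands is decreasing. Thus for $s<1$ the ratio $-\partial_p\Phi_p/\Phi_p$ is at most its value $2/(p\varepsilon)$ at $s=0$. In both cases $-\partial_p\Phi_p\le3\Phi_p\log\kappa$.

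Finally, \eqref{eq:integral} and $\log\kappa\ge1$ give
\[
 -\partial_p\Psi_p\le2\bigl(1+(p-1)\log\kappa\bigr)\frac{\eta u^2}p\le u^2\log\kappa\le2\Psi_p\log\kappa .
\]
Integrating these three bounds and using~\eqref{eq:identity}, we obtain
\[
 \D_p-\frac{\Lambda(p)}{\Lambda(p')}\D_{p'}
 \ge\bigl(1-\kappa^{-(p-p')/5}\bigr)\Bigl(\Gamma+R+\sum_{i=2}^k\Phi_p(s_i)+\Psi_p(\rho)\Bigr).
\]
The last factor is at least $\varepsilon Q/2$, and $\D_{p'}\ge0$.
\end{proof}

\section{A third-moment bound and the right endpoint}\label{sec:right}
For $\vartheta_k\le p\le\beta_k$, inequality~\eqref{eq:basic} handles graphs with $\rho\le\kappa$. In this section $G$ is a graph with $\rho\ge\kappa$, and
\[
 v=\rho-\kappa\in[0,1),\qquad D=k-\rho=1-v.
\]
Russo's Hausdorff--Young inequality~\cite{Russo} implies $\tr|B|^3\le\int d^2$. We prove a bound of the same kind for $A$, with the Perron eigenfunction removed exactly.

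\begin{lemma}\label{lem:third}
If $\Gamma\le\min\{kv,1/8\}$, then
\[
 \sum_{i=2}^ks_i^3\le\rho D^2+(\rho-D)\Gamma+\tfrac43R+\tfrac18Y .
\]
\end{lemma}
\begin{proof}
The mean of $d$ is $\delta=D+\Gamma/k\in(0,1]$. We have $\lambda_i=kw_i-\langle\varphi_i,B\varphi_i\rangle$ and
\[
 \int d\varphi_i^2\pm\langle\varphi_i,B\varphi_i\rangle
 =\frac12\iint B(x,y)\bigl(\varphi_i(x)\pm\varphi_i(y)\bigr)^2\ge0 .
\]
With the plus sign, Cauchy's inequality bounds this below by $2\langle d,\varphi_i\rangle^2/(k\delta)=2(k-\lambda_i)^2w_i/\delta$. Therefore
\[
 s_i\le\int d\varphi_i^2+
 \begin{cases}-kw_i,&\lambda_i\le0,\\ kw_i-2(k-\lambda_i)^2w_i/\delta,&\lambda_i>0.\end{cases}
\]
Multiply by $\lambda_i^2$ and sum over $i\ge2$, using
\begin{gather*}
 \sum_{i\ge2}\lambda_i^2\varphi_i^2=k-d-\rho^2\varphi_1^2,\qquad
 \int d(k-d)=k\sum_{i\ge1}w_i\lambda_i(k-\lambda_i),\\
 \int d\varphi_1^2\ge\frac{\langle d,\varphi_1\rangle^2}{k\delta}=\frac{D^2w_1}\delta .
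\end{gather*}
The result is $\sum_{i\ge2}s_i^3\le w_1K+\sum_{i\ge2}w_iF(\lambda_i)$, where
\[
 K=\frac{\rho D(D^2+\Gamma)}\delta,\qquad
 F(\lambda)=\begin{cases}k^2\lambda-2k\lambda^2,&\lambda\le0,\\ k^2\lambda-2\lambda^2(k-\lambda)^2/\delta,&\lambda>0.\end{cases}
\]
Substituting $w_1=1-\Gamma/(k\rho)-\sum_{i\ge2}w_i\lambda_i/\rho$ and simplifying with $\rho+D=k$ gives
\begin{equation}\label{eq:third}
 \sum_{i\ge2}s_i^3\le\rho D^2+(\rho-D)\Gamma-\frac{\rho\Gamma^2}{k\delta}
 +\sum_{i\ge2}w_i\Bigl(F(\lambda_i)-\frac{K\lambda_i}\rho\Bigr).
\end{equation}

Since $D^2+\Gamma\le k\delta$, we have $0\le K/\rho\le k$. Thus the terms with $\lambda_i\le0$ are nonpositive. By~\eqref{eq:moments}, $s_2\le\sqrt\kappa$. The function $2\lambda(k-\lambda)^2$ is unimodal on $[0,k]$, and it is at least $k^2$ at $\lambda=1$ and at $\lambda=\sqrt\kappa$. For the latter value, check $k=4$ directly and use $2\le\sqrt\kappa\le k/2$ for $k\ge5$. Hence the terms with $\lambda_i\ge1$ are also nonpositive.

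For $0<\lambda<1$,
\[
 \frac{F(\lambda)}{k^2}\le\lambda-\frac{\lambda^2(4-\lambda)^2}8
 =\frac{(1-\lambda)^2}2-\frac{(\lambda^2-4\lambda+2)^2}8 .
\]
At $\lambda=\lambda_i$ this is at most $Y/2$ if $i\le k$, and at most $\sqrt R$ if $i>k$. The weights $w_i$ of the eigenvalues in $(0,1)$ sum to at most $\Gamma/(k(k-2))\le2\Gamma/k^2$. The last sum in~\eqref{eq:third} is therefore at most
\[
 \Gamma Y+2\Gamma\sqrt R\le\tfrac18Y+\tfrac34\Gamma^2+\tfrac43R .
\]
Since $\rho/(k\delta)\ge3/4$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:right}
For $\vartheta_k\le p\le\beta_k$ there is $c>0$ such that every graph satisfies
\begin{equation}\label{eq:strict}
 \D_p\ge c(R+Y+u^2).
\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{eq:basic}, assume $v=-u\ge0$. Since $\kappa^6\le2^{2k+3}$ and $\kappa^\varepsilon>2$, we have $\varepsilon>6/(2k+3)$ and $\varepsilon/p>3/(2k)$. Put $L=k/(2k-1)\le4/7$ and $b_k=1/2+3/(2k+3)$. Lemma~\ref{lem:identity} gives
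\begin{equation}\label{eq:loss}
 \D_p\ge\Gamma-Lv+R+\frac3{2k}Y+b_kv^2 .
\end{equation}
This suffices if $\Gamma\ge Lv$. It also suffices if $\Gamma\ge1/8$, because $L^2<b_k/2$ makes $1/8-Lv+b_kv^2$ positive on $[0,1]$. So assume $\Gamma\le\min\{Lv,1/8\}$.

Put $T=(k-2)v+v^2+\Gamma+R$. By~\eqref{eq:moments}, $\sum_{i=2}^ks_i^2=\kappa-T$, and hence
\[
 \sum_{i=2}^ks_i^3=\kappa-\tfrac32T+X,\qquad X=\sum_{i=2}^k(s_i-1)^2(s_i+\tfrac12).
\]
Also $\rho D^2=\kappa-(2k-3)v+(k-3)v^2+v^3$. Lemma~\ref{lem:third} now reads
\[
 (k-\tfrac12)(\Gamma-Lv)\ge X-\tfrac{17}6R-\tfrac18Y-(k-\tfrac32)v^2-v^3-2v\Gamma .
\]
Substitute this in~\eqref{eq:loss}, and use $3(2k-1)/(4k)\ge21/16$ and $(k-\frac12)b_k\ge\frac k2-\frac14+\frac{21}{22}$:
\begin{equation}\label{eq:combined}
 (k-\tfrac12)\D_p\ge\tfrac23R+\tfrac3{16}Y+(X+Y)+\Bigl(\frac54+\frac{21}{22}-\frac k2\Bigr)v^2-v^3-2v\Gamma .
\end{equation}
The function $(s-1)^2(s+3/2)$ is convex in $s^2$. With $\bar s^2=1-T/\kappa\le1$, Jensen's inequality gives
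\[
 X+Y\ge\frac{T^2}\kappa\cdot\frac{\bar s+3/2}{(1+\bar s)^2}\ge\frac{5T^2}{8\kappa}
 \ge\frac{5(k-2)^2}{8\kappa}v^2+\frac56(v^3+v\Gamma).
\]
Moreover, $\frac16v^3+\frac76v\Gamma\le\frac56v^2$. Thus~\eqref{eq:combined} yields
\[
 (k-\tfrac12)\D_p\ge\tfrac23R+\tfrac3{16}Y+\Bigl(\frac{\kappa+5/\kappa-4}8+\frac4{33}\Bigr)v^2 .
\]
Since $\kappa+5/\kappa>4$, this proves~\eqref{eq:strict}.
\end{proof}

\section{Binary kernels close to a partial isometry}\label{sec:binary}
From now on
\[
 \ell=\frac{\sqrt5-1}2,\qquad\text{so that}\qquad \ell(1+\ell)=1,\quad(1+\ell)^2=2+\ell .
\]
In this section $B$ is any $(0,1)$ kernel with unit diagonal and $\|B\|\le2$, and $|V|$ is arbitrary. Powers of $B$ are operator powers. Put
\[
 d=B\one,\qquad M=\int(d-1)^2,\qquad Z=\|B^3-B\|_F^2,\qquad
 \mathcal N=\frac{3\tr B^2-\tr B^4}2-|V| .
\]
When $Z=0$, the number $\mathcal N$ is the rank of $B$ minus $|V|$.

\begin{theorem}\label{thm:golden}
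Consider a sequence of such kernels and of numbers $\mu>0$, with $Z\to0$, $Z=o(\mu)$ and $M=O(\mu)$. Then $\ell\mathcal N\le M+o(\mu)$.
\end{theorem}

We first record some estimates. Write $N(x)=\{y:B(x,y)=1\}$, and call $(x,y)$ an \emph{edge} if $y\in N(x)$. Put $e(x)=\|B^3_x-B_x\|^2$, so that $\int e=Z$. Since $\|B_y^2\|^2=\langle B_y,B_y^3\rangle$,
\begin{equation}\label{eq:twins}
\begin{gathered}
 \bigl|\|B_y^2\|^2-d(y)\bigr|\le\sqrt{d(y)e(y)},\\
 \|B^2_y-B_x\|^2=\|B_y^2\|^2-2B^3(x,y)+d(x).
\end{gathered}
\end{equation}
The seminorm $[f]=\|B^2f-f\|$ satisfies $[f]\le5\|f\|$, $[B_x]=\sqrt{e(x)}$ and $[B_x^2]\le2\sqrt{e(x)}$. For a set $H$ we have $B^2\one_H\le|H|d$ pointwise, and hence
\begin{equation}\label{eq:PF}
 \int_H\bigl(1-|H|d(y)\bigr)_+^2\,dy\le[\one_H]^2 .
\end{equation}
An \emph{open path} is a quadruple $(y',x,y,x')$ whose three consecutive pairs are edges and whose ends satisfy $B(x',y')=0$. The open paths with both ends in a set $S$ have measure
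\begin{equation}\label{eq:paths}
 \iint_{S\times S}\bigl(1-B(x',y')\bigr)B^3(x',y')\le|S|\sqrt Z .
\end{equation}
Open paths are the obstruction to a block structure. They play the same role in Livshits's theorem on idempotent Schur multipliers of norm one~\cite{Liv}; see also~\cite{Lev}.

\begin{proof}[Proof of Theorem~\ref{thm:golden}]
Fix $0<\tau<1/800$. We prove that $M-\ell\mathcal N\ge-O(\tau\mu)-o(\mu)$, with the constant in $O(\tau\mu)$ independent of $\tau$. The theorem follows on letting $\tau\to0$. Partition $V$ into
\begin{gather*}
 V_-=\{d<1-\tau\},\qquad V_0=\{|d-1|\le\tau\},\\
 C=\{1+\tau<d<1+\ell\},\qquad V_+=\{d\ge1+\ell\}.
\end{gather*}
Let $E_0$ be the set of edges with both ends in $V_0$, and let $E_1$ be the set of other edges. Since $|V|=\iint B(x,y)/d(x)$,
\[
 \mathcal N=\iint_{E_0\cup E_1}I,\qquad
 I(x,y)=\frac{3-B^3(x,y)}2-\frac1{2d(x)}-\frac1{2d(y)} .
\]

\emph{Step 1: the edges in $E_0$.}
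The inequalities $(3-ab)/2\le(ab)^{-1/2}\le1/(2a)+1/(2b)$ give $2I(x,y)\le d(x)d(y)-B^3(x,y)$. The right side is the measure of the open paths with middle edge $(x,y)$. We count these paths over $E_0$.

Put $L=1/(400\tau)$. The paths with an end of degree above $L$ have measure at most $8\int_{d>L}d\le32M/L=O(\tau\mu)$. Those with both ends outside $V_0$ have measure at most $\tau^{-2}M\sqrt Z=o(\mu)$, by~\eqref{eq:paths}.

For the others, we may assume by symmetry that $x'\in V_0$ and $d(y')\le L$. Suppose that $e(y)\le\tau^2$, and that $|B^3-B|\le\tau$ at the four pairs in $\{x,x'\}\times\{y,y'\}$. By~\eqref{eq:twins}, both $B_x$ and $B_{x'}$ are within $\sqrt{6\tau}$ of $B_y^2$. Then
\[
 1-2\tau\le B^3(x,y')-B^3(x',y')=\langle B_x-B_{x'},B^2_{y'}\rangle\le2\sqrt{6\tau}\cdot2\sqrt L<\tfrac12,
\]
which is false. So the vertex $y$ or one of the four pairs lies in an exceptional set of measure at most $Z/\tau^2$. The rest of the path is reached through neighborhoods of vertices in $V_0$, each of measure at most $2$. These paths therefore have measure $O(Z/\tau^2)=o(\mu)$. Hence $\iint_{E_0}I\le O(\tau\mu)+o(\mu)$.

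\emph{Step 2: reduction to the vertices in $C$.}
The set $E_1$ has measure $O(M/\tau^2)$. By Cauchy's inequality, replacing $B^3$ by $1$ on $E_1$ changes $\iint_{E_1}I$ by $o(\mu)$. Put
\[
 \psi(s)=(s-1)(s-1-\ell),\qquad\chi(s)=\psi(s)/s .
\]
Since $M\ge\iint_{E_1}(d(x)-1)^2/d(x)$, we obtain
\begin{equation}\label{eq:chi}
 M-\ell\mathcal N\ge\iint_{E_1}\chi(d(x))\,dx\,dy-O(\tau\mu)-o(\mu).
\end{equation}
We have $\chi(d)\ge\ell\tau$ on $V_-$ and $\chi(d)\ge-\ell\tau$ on $V_0$. Thus the two orientations of an edge between $V_-$ and $V_0$ contribute a nonnegative sum. The edges from $V_0$ to $V_+$ contribute at least $-\tau\int_{V_+}d=-O(\tau\mu)$.

Divide the contribution $\psi(d(y))\ge0$ of each $y\in V_+$ evenly among its neighbors in $C$. For each $y$ with a neighbor in $C$, define
\[
 \pi(y)=\begin{cases}\chi(d(y)),&y\in V_-\cup V_0,\\0,&y\in C,\\
 \psi(d(y))/|N(y)\cap C|,&y\in V_+.\end{cases}
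\]
Then $\pi\ge\chi(d)$ and $\pi\ge-\tau$. Dropping nonnegative terms from~\eqref{eq:chi} gives
\begin{equation}\label{eq:balance}
 M-\ell\mathcal N\ge\int_C\Theta-O(\tau\mu)-o(\mu),\qquad
 \Theta(x)=\psi(d(x))+\int_{N(x)}\pi .
\end{equation}

\emph{Step 3: removing exceptional vertices.}
Choose $\omega>0$ with $\omega\to0$ and $\omega^{-4}\sqrt Z\to0$. Define
\[
 S_0=\{|d-1|>\omega\}\cup\{e>\omega^2\},\qquad
 S_{j+1}=S_j\cup\{y:|N(y)\cap S_j|>\omega\}.
\]
Eventually $C\subseteq S_0$. Since $\int_Sd\le2|S|+M$ for every set $S$, we have $|S_2|=O(\omega^{-4}\mu)$. Consider the following three functions of $x$: the value $e(x)$; the integral of $e$ over $N(x)\cap\{d<2\}$; and the measure of the open paths $(y',x,y,x')$ with both ends in $S_2$. Each has integral $o(\mu)$, the last by~\eqref{eq:paths}. By Markov's inequality, all three are uniformly $o(1)$ outside a set of measure $o(\mu)$.

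We have $\Theta\ge-1$ on $C$, and $|C|\le M/\tau^2$. In view of~\eqref{eq:balance}, it remains to prove that, uniformly for nonexceptional $x\in C$,
\begin{equation}\label{eq:goal}
 \Theta(x)\ge-8\tau(d(x)-1)^2-o(1).
\end{equation}
Note that $\chi$ is increasing on $[\sqrt{1+\ell},\infty)$.

\emph{Step 4: the case $|N(x)\setminus S_1|>\sqrt{e(x)}$.}
There is $y\in N(x)\setminus S_1$ with $|B^3(x,y)-1|\le e(x)^{1/4}$. This vertex has $d(y)=1+o(1)$, $e(y)=o(1)$ and $|N(y)\cap S_0|=o(1)$. So there is $x'\in N(y)\setminus S_0$ with $B^3(x',y)=1+o(1)$. By~\eqref{eq:twins}, $\|B_y^2-B_{x'}\|=o(1)$, and hence
\[
 |N(x)\cap N(x')|=B^3(x,y)+o(1)=1+o(1).
\]
Put $a=d(x)-1\in(\tau,\ell)$ and $H=N(x)\setminus N(x')$. As $d(x')=1+o(1)$, we have $|H|=a+o(1)$ and $\|\one_H-B_x+B_{x'}\|=o(1)$. Thus $[\one_H]=o(1)$. By~\eqref{eq:PF}, $d\ge1/a-o(1)$ on all of $H$ except a set of measure $o(1)$. Since $1/a>1+\ell$,
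\[
 \Theta(x)\ge\psi(1+a)+a\chi(1/a)-2\tau-o(1)
 =\bigl(1-(1+\ell)a\bigr)^2-2\tau-o(1).
\]
The square exceeds $2\tau$ for $a\le1/2$, and $2\tau\le8\tau a^2$ otherwise. This proves~\eqref{eq:goal}.

\emph{Step 5: the case $|N(x)\setminus S_1|\le\sqrt{e(x)}$.}
Put $b=d(x)\in(1,1+\ell)$. Then $\Theta(x)=\int_{N(x)}(\chi(b)+\pi)$. It suffices to show that $\chi(b)+\pi(y)\ge-o(1)$ for $y\in N(x)$ outside a set of measure $o(1)$.

If $d(y)\ge2$, then $\pi(y)\ge\chi(2)=\ell^2/2$, whereas $\chi(b)\ge-\ell^2/4$. So let $d(y)<2$, and put $H=N(y)\cap S_2$ and $H'=N(y)\setminus S_2$. By Step~3 we may assume that $e(y)=o(1)$, that $B^3(x,y)=1+o(1)$, and that the nonedges in $H\times N(x)$ have measure $o(1)$.

The last condition says that $\int_HB_x^2=b|H|+o(1)$. For $x'\notin S_2$,
\[
 B^2(x,x')\le|N(x')\cap S_1|+|N(x)\setminus S_1|=o(1).
\]
Since $B^3(x,y)=\int_{N(y)}B_x^2$, it follows that
\begin{equation}\label{eq:H}
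 |N(y)\cap C|\le|H|=1/b+o(1).
\end{equation}
By~\eqref{eq:twins}, $\|B_x^2-b\one_H\|^2=b-2b+b+o(1)=o(1)$. Thus $[\one_H]=o(1)$, and so $[\one_{H'}]=[B_y-\one_H]=o(1)$. On $H'$ we have $d\le1+\omega$. Inequality~\eqref{eq:PF} therefore forces $|H'|=o(1)$ or $|H'|\ge1-o(1)$.

In the first case $d(y)=1/b+o(1)$, and we use $\pi\ge\chi(d)$ together with
\[
 \chi(b)+\chi(1/b)=(2+\ell)(b+1/b-2)\ge0 .
\]
In the second case $d(y)\ge1+1/b-o(1)$, where $1/b>\ell$. If $y\in V_+$, then~\eqref{eq:H} gives
\[
 \pi(y)\ge b\,\psi(1+1/b)-o(1)=1/b-\ell-o(1).
\]
Otherwise $y\in C$ and $1/b-\ell=o(1)$, so the same bound holds. Finally,
\[
 \chi(b)+\frac1b-\ell=\frac{(b-1-\ell)^2}b\ge0 .
\]
This proves~\eqref{eq:goal} and the theorem.
\end{proof}

\section{The left endpoint}\label{sec:left}
\begin{proposition}\label{prop:left}
Consider a sequence of triples $(k,p,G)$ with $k\ge5$, $p$ admissible, $\Lambda>0$ and $\D_p(G)<0$. If $k$ is constant, then $\Lambda$ does not tend to $0$. If $k\to\infty$, then $\liminf\Lambda\ge\ell/2$.
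\end{proposition}
\begin{proof}
Assume either that $k$ is constant and $\Lambda\to0$, or that $k\to\infty$. We show in both cases that $\liminf\Lambda\ge\ell/2$. By~\eqref{eq:basic},
\[
 u>0,\qquad\Gamma\le\Lambda u,\qquad Q\le2\Lambda u/\varepsilon .
\]
In the first case, $Q\to0$ and $Q=o(ku)$. In the second, $Q=O(u\log k)$, and~\eqref{eq:moments} gives
\[
 (k-2)u=2\sum_{i=2}^k(s_i-1)+Q\le2\sqrt{kQ}+Q .
\]
Hence $u=O(\log k/k)$, and again $Q\to0$ and $Q=o(ku)$.

Take $U$ from Lemma~\ref{lem:isometry}. Then $U^3=U$, and $U^2$ is a projection of rank $k$. Eventually $\|B\|\le2$. Both $Z$ and $\|B^2-U^2\|_F^2$ are $O(Q)$, with absolute constants. Since $\tr B^4-2\tr B^2+k\le\|B^2-U^2\|_F^2$ and $\tr B^2=k+ku+\Gamma$,
\[
 \mathcal N\ge\frac{\tr B^2-k}2-O(Q)\ge\Bigl(\frac12-o(1)\Bigr)ku .
\]
On the other hand, \eqref{eq:moments} and~\eqref{eq:variance} give
\[
 M=\int(d-1-u)^2+2u\Gamma+ku^2\le(k+o(1))\Gamma+ku^2\le(\Lambda+o(1))ku .
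\]
Theorem~\ref{thm:golden} with $\mu=ku$ yields $\ell/2\le\Lambda+o(1)$.
\end{proof}

The constant $\ell/2$ is sharp. Our construction modifies the graphs of \cite[Theorem~4.6]{Lin}, in which two parts of a Tur\'an graph are replaced by two cliques with no edges between them. We give the cliques unequal sizes and distribute the larger one over the remaining parts.

\begin{proposition}\label{prop:construction}
Fix $\Lambda_0>\ell/2$. For all large $k$, the exponent $p$ with $\Lambda(p)=\Lambda_0$ is not in $\mathcal P_k$.
\end{proposition}
\begin{proof}
Put $r=k-2$ and $w=(k-\ell)/r=1+(2-\ell)/r$. Take a point $x_0$ of weight $\ell$ and disjoint pairs $H_j=\{y_j,z_j\}$, $1\le j\le r$. Each pair has weight $w$, and $y_j$ has weight $(1+\ell)/r$. Let $B=1$ on each $H_j\times H_j$ and between $x_0$ and each $y_j$, and let $B=0$ elsewhere. Put $A=1-B$.

Replace the points by vertex classes of asymptotically proportional sizes, and delete the loops. The normalized eigenvalues of the resulting graphs converge to those of $A$. So it suffices to show that $\D_p(A)<0$.

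We have $d(x_0)=1+\ell$, $d(y_j)=w+\ell$ and $d(z_j)=w$. Hence
\[
 ku+\Gamma=\int d-k=2+rw^2-k=2(2-\ell)+O(1/k).
\]
Since $d\ge1$, we have $\rho\le\kappa$, so $0\le u=O(1/k)$. Then $s_2=O(\sqrt k)$ by~\eqref{eq:moments}, and
\[
 \int(d-1-u)^2=\ell^3+(1+\ell)\ell^2+o(1)=\ell(2-\ell)+o(1).
\]
By~\eqref{eq:variance},
\[
 k\Gamma=\ell(2-\ell)+o(1),\qquad ku=2(2-\ell)+o(1).
\]

The range of $A$ lies in the span of the indicators of $\{x_0\}$, $\{y_1,\ldots,y_r\}$ and the $H_j$. Thus $A$ has rank at most $k$, and $R=0$. The functions $\sum c_j\one_{H_j}$ with $\sum c_j=0$ give the eigenvalue $-w$ with multiplicity $r-1$. Besides these and $\rho$, two eigenvalues $\lambda',\lambda''$ remain. From $\tr A=\ell$ and~\eqref{eq:moments},
\[
 \lambda'+\lambda''=1+u-w,\qquad
 \lambda'^2+\lambda''^2=1+w^2-2u-u^2-2\Gamma .
\]
Both therefore have modulus $1+O(1/k)$, and $Y=O(1/k)$. Near $s=1$ we have $\Phi_p(s)=O(\varepsilon(s-1)^2)$. Also $\varepsilon\to0$ and $\Psi_p\le u^2$. Identity~\eqref{eq:identity} now gives
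\[
 k\D_p\le(2-\ell)(\ell-2\Lambda_0)+o(1)<0 .\qedhere
\]
\end{proof}

\section{Extremal graphs of prescribed order}\label{sec:exact}
In this section $p$ and $k$ are fixed and $n\to\infty$.

\subsection{Complete multipartite graphs}
The case $h=0$ of the next lemma is the quadratic expansion in \cite[Lemma~4.1]{Lin}.

\begin{lemma}\label{lem:expansion}
Let $p$ be admissible, and fix an integer $h\ge0$, with $h=0$ unless $p=\beta_k$. Let $G$ be complete multipartite of order $n$, with $h$ singleton parts and $k$ parts of sizes $n_i=(1+o(1))t$. Put $\bar n=(n-h)/k$ and $W=\sum(n_i-\bar n)^2$. Then
\[
 S_{p,k}(G)^p=t^p(\kappa^p+\kappa)-pt^{p-2}\bigl[(g+o(1))W+\theta_h+o(1)\bigr],
\]
where $g$ depends only on $p$ and $k$, $0<g\le\kappa/(2k-1)$, $\theta_0=0$, and $\theta_h\ge kh/(2k-1)$.
\end{lemma}
\begin{proof}
Divide the quotient matrix by $t$. The sum of $|\lambda|^p$ over its eigenvalues near $\kappa$ and $-1$ is a contour integral. It is therefore analytic in $1/t$ and $x_i=(n_i-\bar n)/t$ near zero. It is symmetric in the $x_i$, and $\sum x_i=0$. Hence it differs from its value at $x=0$ by $-p(g+o(1))|x|^2$, where $g$ can be computed at $1/t=0$.

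There the Perron equation is $\sum(1+x_i)/(\rho+1+x_i)=1$, which gives $\rho=\kappa-\kappa|x|^2/k^2+O(|x|^3)$. Zero trace gives $\sum_{i=2}^ks_i=\rho$. To first order, the numbers $s_i-1$ are the eigenvalues of the compression of $\operatorname{diag}(x)$ to $\one^\perp$, whose squares sum to $(k-2)|x|^2/k$. Thus
\[
 g=\frac{\kappa(\kappa\eta+1)}{k^2}-\frac{(p-1)(k-2)}{2k}.
\]
Admissibility means $k(k-2)/(2k-3)\le\kappa\eta+1\le k^2/(2k-1)$, and both bounds on $g$ follow.

At $x=0$ we have $S_{p,k}^p=z^p+\kappa\bar n^p$, where $z$ is the larger root of $(z-\kappa\bar n)(z-h+1)=kh\bar n$. Since $\bar n=t-h/k$,
\[
 z=\kappa t+\frac{(2k-1)h}{k\kappa}-\frac{kh(h+\kappa)}{\kappa^3t}+O(t^{-2}).
\]
If $h\ge1$, then $\eta=\kappa/(2k-1)$ and the terms of order $t^{p-1}$ cancel. The next terms give
\[
 \theta_h=\frac{kh}{2k-1}+\frac{h^2}\kappa\Bigl(\frac k{2k-1}-\frac{p-1}2\Bigr)\ge\frac{kh}{2k-1}.\qedhere
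\]
\end{proof}

\subsection{Uniqueness of the maximizer}
Replacing one vertex and changing one edge are standard tests of spectral maximality; compare \cite{BRTU,HW}. The use of the trace to fix the signs is taken from~\cite{Lin}.

\begin{proposition}\label{prop:exact}
Let $p$ be admissible with $\Lambda<k/(2k-3)$. Suppose that~\eqref{eq:strict} holds for all graphs, with some $c>0$. Then both conclusions of Theorem~\ref{main:interval}(ii) hold.
\end{proposition}
\begin{proof}
For a graph, put $z_x=(\varphi_1(x),\ldots,\varphi_k(x))$. If $\D_p=0$, then $Q=0$ by~\eqref{eq:strict} and~\eqref{eq:basic}. Zero trace forces $\lambda_2=\cdots=\lambda_k=-1$, so $B(x,y)=z_x\cdot z_y$ by Lemma~\ref{lem:isometry}. Thus the $z_x$ are unit vectors, any two of which are equal or orthogonal. By~\eqref{eq:variance}, $d=1$ everywhere. Hence $k\mid n$ and $G\cong T_k(n)$. The converse follows from the spectrum of $T_k(n)$.

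Now suppose that there are maximizers $G\not\cong T_k(n)$ of unbounded order. We pass to subsequences when needed. Lemma~\ref{lem:expansion}, applied to $T_k(n)$, gives $\D_p(G)=O(n^{-2})$. Therefore
\begin{equation}\label{eq:small}
 R+Y+u^2=O(n^{-2}),\qquad\Gamma=O(1/n).
\end{equation}
Since $\sum_{i>k}s_i\le\sqrt{nR}=o(1)$, zero trace shows that $\lambda_2,\ldots,\lambda_k$ are negative. Lemma~\ref{lem:isometry} gives $\iint(B(x,y)-z_x\cdot z_y)^2\to0$.

The vectors $z_x$ are bounded, because $s_i|\varphi_i(x)|\le\|A_x\|\le\sqrt k$. Their distributions converge to a measure of mass $k$ with $\int zz^T=I_k$. All inner products between points of its support are $0$ or $1$. The support must then consist of $k$ orthonormal vectors, each of mass one. Assign each vertex to the nearest of them. This gives parts $V_1,\ldots,V_k$ of size $(1+o(1))t$, and $G$ differs in $o(n^2)$ edges from the complete multipartite graph on these parts.

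Let $y(x)\in[0,1]^k$ list the proportions of the parts that are adjacent to $x$ in $G$. By maximality and Lemma~\ref{lem:vertex}, applied to $G-x$, we have $q(y(x))\ge q_1-o(1)$ uniformly in $x$. By strict convexity and~\eqref{eq:q}, the maximizers of $q$ on the cube are the vectors $\one-e_i$, together with $\one$ when $p=\beta_k$. Hence every $y(x)$ is within $o(1)$ of one of them. Let $V_i'$ be the set of vertices with $y(x)$ near $\one-e_i$, and let $V_0'$ be the set of other vertices. Each $V_i'$ with $i\ge1$ differs from $V_i$ in $o(n)$ vertices.

Put $X=\sum_{i\le k}\sgn(\lambda_i)s_i^{p-1}\varphi_i\otimes\varphi_i$. For another graph kernel $A'$ on $V$, with singular values $s_i'$, convexity and von Neumann's trace inequality give
\[
 \sum_{i\le k}\bigl((s_i')^p-s_i^p\bigr)\ge p\sum_{i\le k}s_i^{p-1}(s_i'-s_i)\ge p\tr\bigl((A'-A)X\bigr).
\]
Thus distinct vertices $x,x'$ are adjacent in $G$ if $X(x,x')>0$, and nonadjacent if $X(x,x')<0$. From $\varphi_i(x)=\langle A_x,\varphi_i\rangle/\lambda_i$ and the convergence of the spectral projections, we obtain uniformly
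\[
 X(x,x')=\frac{1+\kappa^{p-3}}k\Bigl(\sum_iy_i(x)\Bigr)\Bigl(\sum_iy_i(x')\Bigr)-y(x)\cdot y(x')+o(1).
\]
The limit is $(\kappa^{p-1}-\kappa)/k<0$ when $x,x'$ lie in the same $V_i'$ with $i\ge1$. It is $(\kappa^{p-1}+1)/k>0$ for two different such parts, and at least $\eta>0$ when either vertex lies in $V_0'$. So $G$ is complete multipartite, with parts $V_1',\ldots,V_k'$ and $h$ singleton parts. Here $h=0$ unless $p=\beta_k$.

By interlacing with $K_{k+h}$, the adjacency matrix has at least $k+h$ eigenvalues of modulus at least one. Hence $h\le t^2R=O(1)$ by~\eqref{eq:small}, and we may take $h$ constant. Let $W_n$ be the value of $W$ for $T_k(n)$. Adding a vertex to a smallest part increases $W$ by less than one, so the value for $G$ satisfies $W\ge W_{n-h}\ge W_n-h$. Maximality and Lemma~\ref{lem:expansion} show first that $W$ is bounded, and then that
\[
 \frac h{2k-1}\le g(W-W_n)+\theta_h\le o(1).
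\]
Thus $h=0$, and the nonnegative integer $W-W_n$ vanishes. This means $G\cong T_k(n)$, a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{main:interval}]
By Proposition~\ref{prop:right} and Corollary~\ref{cor:necessary}, $[\vartheta_k,\beta_k]\subseteq\mathcal P_k\subseteq[1,\beta_k]$. The set $\mathcal P_k$ is closed; let $\alpha_k$ be its least element. Since $\vartheta_4=1$, we have $\alpha_4=1$. For $k\ge5$ the exponent $1$ is not admissible, so $\alpha_k>1$. Proposition~\ref{prop:left} with $k$ constant gives $\alpha_k<\vartheta_k$. Lemma~\ref{lem:monotone} with $p'=\alpha_k$ gives $\mathcal P_k=[\alpha_k,\beta_k]$, which is~(i).

For the exponents in~(ii), inequality~\eqref{eq:strict} holds by Lemma~\ref{lem:monotone} or Proposition~\ref{prop:right}. Also $\Lambda<k/(2k-3)$, since either $\Lambda=0$ or $p$ exceeds the admissible exponent $\alpha_k$. Proposition~\ref{prop:exact} gives~(ii). The last assertion follows from $\mathcal I_k\subseteq\mathcal P_k$.
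\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:left}]
Since $\mathcal P_k=[\alpha_k,\beta_k]$, Propositions~\ref{prop:left} and~\ref{prop:construction} show that $\Lambda(\alpha_k)\to\ell/2=(\sqrt5-1)/4$. Also $\Lambda(\beta_k)\to-1/2$. Substitute these limits in~\eqref{eq:pLambda}.
\end{proof}

\section{Further questions}\label{sec:questions}
\begin{problem}
For a given $k\ge5$, find the exact value of $\alpha_k$, and decide whether $\alpha_k\in\mathcal I_k$.
\end{problem}
Theorem~\ref{main:left} determines $\alpha_k$ only asymptotically. The construction in Proposition~\ref{prop:construction} need not be optimal for small $k$.

\begin{problem}
For $p\in\mathcal I_k$, is $T_k(n)$ the unique maximizer at every order $n\ge k$? Which graphs have the second-largest norm?
\end{problem}
Our proof gives no explicit order threshold. For $p=\vartheta_k$ and large $n$, the second question is answered in~\cite{Lin}; we have not treated it at other exponents.

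\end{document}
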